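\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newproof{pf}{Proof}
\newdefinition{dfn}{Definition}[section]

\begin{document}

\title{Subfactors of the injective envelope of the CAR algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The CAR algebra has two natural completions which are injective factors: the hyperfinite $II_1$ factor $R$, and its injective envelope $Q$, which is monotone complete but is not a von Neumann algebra. The problem of Connes and Jones asks for the indices of the irreducible subfactors of $R$. In this paper, we solve the corresponding problem for $Q$. Every number in the Jones spectrum occurs, and every standard invariant is realized by a subfactor of $Q$ isomorphic to $Q$. The problem for $R$ itself is not settled here.
\end{abstract}

\maketitle

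\section{Introduction}

The index of a subfactor was defined by Jones in \cite{Jon}. For $II_1$ factors, its finite values form the Jones spectrum
$$\mathcal{J}=\{4\cos^2(\pi/n) : n\ge 3\}\cup[4,\infty).$$
All of these values occur in the hyperfinite $II_1$ factor $R$, but Jones' examples above $4$ have nontrivial relative commutant. Problem 1 of \cite{Jon}, due to Connes, asks which values occur for irreducible subfactors of $R$. More generally, one may ask which standard invariants occur in $R$.

Without hyperfiniteness there is no restriction. Popa constructed irreducible subfactors of every index above $4$ \cite{PopM}, and then subfactors with any prescribed standard $\lambda$-lattice \cite{PopA}. For $R$, Wan and Wu have recently obtained every index in $[16,\infty)$ \cite{WW}, and Bisch and Nicoara have obtained the Temperley-Lieb standard invariant at every index in $[20,\infty)$ \cite{BN}. Popa asks in \cite{PopW} whether the irreducible indices of $R$ are exactly the squared norms of bipartite graphs. This would leave a gap between $4$ and $\|E_{10}\|^2=4.026\ldots$.

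The factor $R$ is the tracial completion of the CAR algebra $D=M_{2^\infty}$. A second completion is Hamana's injective envelope $Q=I(D)$. The two are related as measure is to Baire category: for a compact metric space $X$, the envelope of $C(X)$ is the algebra of bounded Borel functions modulo meager sets. Like $R$, the algebra $Q$ is an injective monotone complete factor. It is of type $III$, and it is not a von Neumann algebra (see \cite{HamR},\cite{SW}).

We answer both of the above questions for $Q$. The indices of irreducible subfactors of $Q$ are exactly the elements of $\mathcal{J}$, and the standard invariant of every finite index $II_1$ subfactor occurs in $Q$. In particular $Q$ has no gap above $4$. This falls short of the original problem, since we obtain no new subfactor of $R$. It does show that a gap for $R$ cannot follow from injectivity and monotone completeness alone.

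The closest earlier result is that of Kitamura \cite{Kit}, by which every countable unitary tensor category acts outerly on the Cuntz algebra $\mathcal{O}_2$. That algebra is nuclear, but is neither injective nor monotone complete. Hataishi and Yamashita \cite{HY} construct envelopes which are injective in an equivariant sense, whereas we need the ordinary envelope. A commutative precedent is the theorem of Sullivan, Weiss and Wright \cite{SWW}, which says that orbit equivalence modulo meager sets does not detect amenability.

In section 2 we show that a finite index inclusion of $C^*$-algebras extends to the injective envelopes, with the same index. In section 3 we compute the relative commutant of the extended inclusion. In section 4 we identify the envelopes with $Q$ and prove the main results, and section 5 contains examples.

\section{The injective envelope of an inclusion}

All $C^*$-algebras and inclusions are unital. We abbreviate ``unital completely positive'' to ucp. A $C^*$-algebra is \textit{injective} if ucp maps into it extend from any operator system to any larger one. An injective $C^*$-algebra is monotone complete, and so is an $AW^*$-algebra.

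By \cite{HamC},\cite{HamO}, every $C^*$-algebra $A$ is contained in an injective $C^*$-algebra $I(A)$ with the following properties:

\begin{itemize}
\item
Rigidity: the only ucp map $I(A)\to I(A)$ which fixes $A$ pointwise is the identity.
\item
Essentiality: a ucp map on $I(A)$ which is completely isometric on $A$ is completely isometric.
\end{itemize}

Injectivity and rigidity determine $I(A)$ up to an isomorphism fixing $A$. If $A$ is simple then so is $I(A)$, since a quotient map onto a nonzero algebra is completely isometric on $A$, and hence on $I(A)$. In this case $I(A)$ has trivial center.

Let $E:B\to A$ be a conditional expectation. Following Watatani \cite{Wat}, a \textit{quasi-basis} for $E$ is a finite family $(m_i)$ in $B$ such that
$$b=\sum_i m_iE(m_i^*b)=\sum_i E(bm_i)m_i^*\qquad (b\in B).$$
The element $\sum_i m_im_i^*$ is central and does not depend on the quasi-basis. We say that $E$ has \textit{finite index} $d$ if it has a quasi-basis and this element is the scalar $d$. Such an expectation is faithful, and a composition of finite index expectations has finite index. For the trace preserving expectation of a $II_1$ subfactor, $d$ is the Jones index.

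For the rest of this section $E:B\to A$ has finite index $d$, with quasi-basis $(m_i)$. By injectivity we may choose ucp maps
$$\iota:I(A)\to I(B),\qquad F:I(B)\to I(A)$$
which extend the inclusion map and $E$ respectively. The next lemma is a form of rigidity for module maps (cf. \cite{FP}).

\begin{lem}
For any such choice, $F\iota$ is the identity of $I(A)$, and
\begin{equation}\label{basis}
x=\sum_i \iota F(xm_i)\,m_i^*\qquad (x\in I(B)).
\end{equation}
\end{lem}
\begin{pf}
The first statement is rigidity of $I(A)$.

Represent $I(B)$ faithfully on a Hilbert space, and take a Stinespring dilation $\iota F(x)=W^*\sigma(x)W$. Let $V=\sum_i\sigma(m_i)Wm_i^*$. Then
$$V^*\sigma(x)V=\sum_{i,j}m_i\,\iota F(m_i^*xm_j)\,m_j^*$$
defines a completely positive map from $I(B)$ to itself. For $b\in B$ its value is $\sum_j bm_jm_j^*=db$. After dividing by $d$ we may apply rigidity, so $V^*\sigma(x)V=dx$ for all $x\in I(B)$.

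It follows that
$$(\sigma(x)V-Vx)^*(\sigma(x)V-Vx)=d\,(x^*x-x^*x-x^*x+x^*x)=0.$$
We also have $W^*V=\sum_iE(m_i)m_i^*=1$. Therefore
$$x=W^*Vx=W^*\sigma(x)V=\sum_i\iota F(xm_i)\,m_i^*.$$
\end{pf}

\begin{thm}
The extensions $\iota$ and $F$ are unique. The map $\iota$ is an injective $*$-homomorphism, and $\iota F$ is a conditional expectation onto $\iota(I(A))$ with quasi-basis $(m_i)$. In particular it has index $d$.
\end{thm}
\begin{pf}
If $F(xx^*)=0$, then $F(xm_i)=0$ for all $i$ by the Cauchy-Schwarz inequality, and $x=0$ by (\ref{basis}). So $F$ is faithful.

For $a\in I(A)$, the Schwarz inequality gives $\iota(a)^*\iota(a)\le\iota(a^*a)$, and
$$a^*a=F\iota(a)^*F\iota(a)\le F(\iota(a)^*\iota(a))\le F\iota(a^*a)=a^*a.$$
Since $F$ is faithful, $\iota(a)^*\iota(a)=\iota(a^*a)$. By polarization $\iota$ is a $*$-homomorphism, and it is injective because $F\iota$ is the identity.

The same display, applied to $a$ and to $a^*$, puts $\iota(a)$ in the multiplicative domain of $F$. Thus
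\begin{equation}\label{module}
F(\iota(a)\,x\,\iota(a'))=aF(x)a'\qquad(a,a'\in I(A),\ x\in I(B)).
\end{equation}
So $\iota F$ is a conditional expectation. Equation (\ref{basis}) and its adjoint say that $(m_i)$ is a quasi-basis for it.

Let $\iota'$ be another ucp extension of the inclusion map. Equation (\ref{module}) holds for the pair $(\iota',F)$, so $F(\iota'(a)m_i)=aE(m_i)$. Then (\ref{basis}) for the pair $(\iota,F)$ gives
$$\iota'(a)=\sum_i\iota(a)E(m_i)m_i^*=\iota(a).$$
Finally, the elements $\iota(a)m_i^*$ span $I(B)$, and by (\ref{module}) every ucp extension of $E$ sends $\iota(a)m_i^*$ to $aE(m_i^*)$. So $F$ is unique as well.
\end{pf}

From now on we write $I(A)\subset I(B)$ and omit $\iota$. By uniqueness, these inclusions and expectations are compatible with composition along a chain of finite index inclusions.

\begin{lem}
We have $A'\cap I(B)=I(A)'\cap I(B)$. If $A$ is simple, then $A'\cap I(A)=\mathbb{C}$.
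\end{lem}
\begin{pf}
If $w$ is a unitary in $A'\cap I(B)$, then $a\mapsto waw^*$ is a ucp map $I(A)\to I(B)$ extending the inclusion of $A$. By uniqueness, $w$ commutes with $I(A)$. Such unitaries span $A'\cap I(B)$, which gives the first statement. Taking $B=A$, we see that $A'\cap I(A)$ is the center of $I(A)$, and this is trivial when $A$ is simple.
\end{pf}

\section{Relative commutants in the envelope}

Completing an inclusion can enlarge its relative commutant. We now give a condition which prevents this for injective envelopes.

\begin{dfn}
Let $A\subset B$ be $C^*$-algebras. An $A$-subbimodule $Y$ of $B$ is \textit{negligible} if for all $y_1,\ldots,y_n\in Y$ and $\epsilon>0$ there is a nonzero projection $r\in A$ with $\|ry_ir\|\le\epsilon$ for every $i$.
\end{dfn}

This is a variant of Kishimoto's condition. Conditions of this type for finite index bimodules are studied in \cite{HM}. The next lemma is a version of a result of Kwa\'sniewski and Meyer on aperiodic bimodules \cite{KM}. We include a short proof for simple algebras.

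\begin{lem}
If $A$ is simple and $Y$ is negligible, then every bounded $A$-bimodule map $T:Y\to I(A)$ is zero.
\end{lem}
\begin{pf}
Given $y_1,\ldots,y_n$ and $\epsilon$, take $r$ as in the definition, and a state $\varphi_0$ on $I(A)$ with $\varphi_0(r)=1$. Then
$$|\varphi_0(T(y_i))|=|\varphi_0(T(ry_ir))|\le\epsilon\|T\|.$$
By weak$^*$ compactness there is a state $\varphi$ on $I(A)$ which vanishes on $T(Y)$.

Let $(\pi,H,\Omega)$ be its GNS representation, and let $\Phi$ be the compression of $\pi$ to the closure of $\pi(A)\Omega$. On $A$, the ucp map $\Phi$ is a unital representation, which is faithful by simplicity. By essentiality $\Phi$ is isometric on $I(A)$. For $y\in Y$ and $a,b\in A$ we have
$$\langle\pi(T(y))\pi(a)\Omega,\pi(b)\Omega\rangle=\varphi(T(b^*ya))=0.$$
Hence $\Phi(T(y))=0$, and so $T(y)=0$.
\end{pf}

Let $E:B\to A$ have finite index, and let $Z$ be a finite dimensional $*$-subalgebra of $A'\cap B$ on which $E$ takes scalar values. Choose a basis $(z_l)$ of $Z$ with $E(z_k^*z_l)=\delta_{kl}$, and let
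\begin{equation}\label{proj}
\Pi(b)=\sum_l z_lE(z_l^*b)\qquad (b\in B).
\end{equation}
This is a bounded idempotent $A$-bimodule map. Its kernel is
$$Y=\{y\in B: E(z^*y)=0\ \text{for all}\ z\in Z\},$$
which we call the \textit{complement} of $Z$.

\begin{thm}
Suppose that $A$ is simple and the complement of $Z$ is negligible. Then $I(A)'\cap I(B)=Z$.
\end{thm}
\begin{pf}
By lemma 2.2, it suffices to show that any $x\in A'\cap I(B)$ lies in $Z$.

The map $y\mapsto F(x^*y)$ is a bounded $A$-bimodule map, so it vanishes on $Y$ by lemma 3.1. The elements $c_l=F(x^*z_l)$ lie in $A'\cap I(A)$, so they are scalars. Let $z=\sum_l\overline{c_l}\,z_l$. For $b\in B$ we have $b-\Pi(b)\in Y$, and therefore
$$F(x^*b)=F(x^*\Pi(b))=\sum_l c_lE(z_l^*b)=E(z^*b).$$
Now (\ref{basis}) gives $x^*=\sum_iE(z^*m_i)m_i^*=z^*$.
\end{pf}

For $II_1$ factors the hypothesis follows from Popa's local quantization principle \cite[Theorem A.1.2]{PopC}. This states that if $N\subset L$ are $II_1$ factors, $y_1,\ldots,y_n\in L$ and $\eta>0$, then some nonzero projection $q\in N$ satisfies
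$$\|qy_iq-E_{N'\cap L}(y_i)q\|_2\le\eta\|q\|_2\qquad(1\le i\le n).$$
Finite index lets us pass from this estimate to one in operator norm.

\begin{lem}
Let $N\subset L$ be a finite index inclusion of $II_1$ factors, with its trace preserving expectation $E$. Then the complement of $N'\cap L$ is negligible.
\end{lem}
\begin{pf}
Let $d=[L:N]$, and let $\tau$ be the trace. The algebra $N'\cap L$ is finite dimensional, and $E$ agrees with $\tau$ on it. Let $y_1,\ldots,y_n$ lie in its complement, so that $E_{N'\cap L}(y_i)=0$. Given $\epsilon>0$, choose $\eta$ with $nd\eta^2<\epsilon^2$, and take $q$ as above.

Let $g_i\le q$ be the spectral projection of $|qy_iq|$ for $(\epsilon,\infty)$. Then $\tau(g_i)\le\epsilon^{-2}\eta^2\tau(q)$. Let $s_i\in N$ be the support of $E(g_i)$, so that $g_i\le s_i\le q$.

Left multiplication by $g_i$ is a right $N$-module map from $s_iL^2(N)$ to $g_iL^2(L)$. It is injective, because $\|g_i\xi\|_2^2=\langle E(g_i)\xi,\xi\rangle$ for $\xi\in L^2(N)$. Comparing dimensions over $N$ gives $\tau(s_i)\le d\,\tau(g_i)$.

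The projection $r=q-\bigvee_i s_i\in N$ therefore has trace at least $(1-nd\eta^2\epsilon^{-2})\tau(q)>0$. Since $r\le q-g_i$, we have $\|ry_ir\|\le\|qy_iq(q-g_i)\|\le\epsilon$.
\end{pf}

\section{Subfactors of $Q$}

We first identify a class of envelopes with $Q$. The facts used below about comparison of projections in $AW^*$-algebras may be found in \cite{Ber}.

\begin{lem}
Let $A$ be a simple $C^*$-algebra containing $\mathcal{O}_2$. Then every nonzero projection of $I(A)$ is equivalent to $1$, and $I(A)$ is simple and purely infinite.
\end{lem}
\begin{pf}
The algebra $I(A)$ is a simple $AW^*$-factor whose unit is infinite. Let $p$ be a nonzero projection. By simplicity, $1$ is subequivalent in some $M_n(I(A))$ to the sum of $n$ copies of $p$. This matrix algebra is injective, hence an $AW^*$-algebra, so a finite sum of orthogonal finite projections in it is finite. Thus $p$ is infinite.

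An infinite projection in an $AW^*$-factor dominates $n$ orthogonal projections equivalent to itself. So $1$ is subequivalent to $p$, and they are equivalent by the Schr\"oder-Bernstein theorem. Every nonzero hereditary subalgebra of an $AW^*$-algebra contains a nonzero projection, so $I(A)$ is purely infinite.
\end{pf}

We will use the following result of Kirchberg and Phillips \cite[Proposition 1.7]{KP}. If $C$ is simple and purely infinite, and a ucp map $V:C\to C$ factors through a matrix algebra by ucp maps, then $V$ is a pointwise norm limit of maps $x\mapsto s^*xs$ with $s$ an isometry in $C$. The successive choice of matrix algebras in the next proof is in the spirit of Glimm's construction \cite{Gli}.

\begin{lem}
Let $A$ be a separable simple $C^*$-algebra containing $\mathcal{O}_2$. Then $I(A)\cong Q$.
\end{lem}
\begin{pf}
Choose a sequence $(a_j)$ of square matrices over $A$ which contains a dense subset of each $M_m(A)$. An element of $I(A)$ will act on matrices over $I(A)$ entrywise.

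We construct subalgebras $\mathbb{C}=D_0\subsetneq D_1\subsetneq\ldots$ of $I(A)$, each a full matrix algebra whose size is a power of $2$, and nonzero projections $p_n\in D_n$. For $j\le n$ they will satisfy:

\begin{itemize}
\item[(i)] $\|p_na_jp_n\|\ge\|a_j\|-1/n$;
\item[(ii)] $p_na_jp_n$ is within $1/n$ of a matrix over $D_n$.
\end{itemize}

Given $D_{n-1}$, write $I(A)=D_{n-1}\otimes C$ with $C=D_{n-1}'\cap I(A)$. The algebra $C$ is isomorphic to a corner of $I(A)$, and so to $I(A)$ by lemma 4.1. We may regard each $a_j$ as a matrix over $C$.

Compressing a faithful representation of $C$ to a large finite dimensional subspace gives a ucp map $T:C\to M_l(\mathbb{C})$ with
$$\|({\rm id}\otimes T)(a_j)\|\ge\|a_j\|-\frac{1}{2n}\qquad(j\le n).$$
We may take $l\ge2$ to be a power of $2$. Choose a unital embedding $\varphi:M_l(\mathbb{C})\to C$. There is an isometry $s\in C$ with
$$\|s^*a_js-({\rm id}\otimes\varphi T)(a_j)\|\le\frac{1}{2n}\qquad(j\le n).$$

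Let $p_n=ss^*$. Either $p_n=1$, or $p_n$ is equivalent to $1-p_n$ in $C$. So $s\varphi(M_l(\mathbb{C}))s^*$ is contained in a unital subalgebra $G$ of $C$ isomorphic to $M_l(\mathbb{C})$ or $M_{2l}(\mathbb{C})$. Put $D_n=D_{n-1}\otimes G$. Since $p_na_jp_n=s(s^*a_js)s^*$, both (i) and (ii) hold.

The closure $D_\infty$ of $\bigcup_nD_n$ is a copy of the CAR algebra. By (i), the ucp map
$$\Phi:I(A)\to\prod_np_nI(A)p_n\Big/\bigoplus_np_nI(A)p_n,\qquad\Phi(x)=(p_nxp_n)_n$$
is completely isometric on $A$. By essentiality it is injective.

Let $\psi:I(A)\to I(A)$ be a ucp map which fixes $D_\infty$. Then $\psi$ is a $D_\infty$-bimodule map, so for $a\in A$,
$$\|p_n(\psi(a)-a)p_n\|=\|\psi(p_nap_n)-p_nap_n\|\le2\,{\rm dist}(p_nap_n,D_n).$$
This tends to zero by (ii). Hence $\Phi(\psi(a)-a)=0$, and $\psi$ fixes $A$. By rigidity over $A$, $\psi$ is the identity. So $I(A)$ is injective and is rigid over $D_\infty$, which means that it is the injective envelope of $D_\infty$.
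\end{pf}

\begin{dfn}
A \textit{finite index subfactor} of $Q$ is a $C^*$-subalgebra $P$ with trivial center, together with a finite index expectation $F:Q\to P$. It is \textit{irreducible} if $P'\cap Q=\mathbb{C}$.
\end{dfn}

Such a $P$ is injective, being the range of an expectation. It is also monotone closed in $Q$. Indeed, suppose that a bounded increasing net in $P$ has supremum $x$ in $P$ and supremum $y$ in $Q$. Then $y\le x\le F(y)$, so $F(x-y)=0$, and $x=y$ by faithfulness. In the irreducible case the expectation is unique \cite{Wat}, so the index depends only on $P$.

We recall the basic construction for a finite index expectation $F:Q\to P$ of index $d$ \cite{Wat}. It is characterized as a $C^*$-algebra which contains $Q$ and is spanned by $QeQ$, where $e$ is a projection, $exe=F(x)e$ for $x\in Q$, and $a\mapsto ae$ is injective on $P$. The dual expectation $xey\mapsto d^{-1}xy$ again has index $d$.

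Iterating gives a tower $P=Q_0\subset Q=Q_1\subset Q_2\subset\ldots$. The \textit{standard invariant} is the system of algebras $Q_j'\cap Q_k$, $j\le k$, with their inclusions, the Jones projections, and the restrictions of the expectations.

\begin{thm}
Let $M_0\subset M_1$ be any finite index inclusion of $II_1$ factors. Then there is a finite index subfactor $P\subset Q$, with $P\cong Q$, which has the same index and the same standard invariant as $M_0\subset M_1$.
\end{thm}
\begin{pf}
Let $d$ be the index and $M_0\subset M_1\subset M_2\subset\ldots$ the Jones tower. Write $E_k:M_k\to M_{k-1}$ for the expectations and $e_k\in M_{k+1}$ for the Jones projections. Fix a quasi-basis $S_1$ for $E_1$. Then $S_{k+1}=(d^{1/2}me_k)_{m\in S_k}$ defines a quasi-basis for each $E_{k+1}$.

For $j<k$, let $Z_{jk}=M_j'\cap M_k$, and let $Y_{jk}\subset M_k$ be its complement with respect to the expectation onto $M_j$. Fix an orthonormal basis of each $Z_{jk}$.

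We first pass to separable algebras. Choose countable unital $*$-subalgebras $C_k\subset M_k$, over the field $\mathbb{Q}(i)$, such that:

\begin{itemize}
\item[(a)] $C_{k-1}\subset C_k$ and $E_k(C_k)\subset C_{k-1}$;
\item[(b)] $C_k$ contains $S_k$ and the chosen basis of each $Z_{jk}$, and $C_{k+1}$ contains $e_k$;
\item[(c)] for each finite subset of $C_k\cap Y_{jk}$ and each $n$, there is a nonzero projection $r\in C_j$ with $\|ryr\|\le1/n$ for all $y$ in the subset;
\item[(d)] for each $x\in C_k$ and each $n$, some convex combination of conjugates of $x$ by unitaries of $C_k$ is within $1/n$ of $\tau(x)1$.
\end{itemize}

The projections in (c) exist in $M_j$ by lemma 3.2, and the unitaries in (d) exist in $M_k$ by the Dixmier property. So we may start with the elements listed in (b), adjoin the countably many elements required by (a), (c) and (d), repeat this countably many times, and take the union.

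Let $A_k$ be the norm closure of $C_k$. By (d), a closed ideal of $A_k$ which contains $x$ also contains $\tau(x)1$. Since $\tau$ is faithful, $A_k$ is simple. Therefore
$$B_k=A_k\otimes\mathcal{O}_2$$
is separable and simple. We identify $A_k$ with $A_k\otimes1$. By (a) and (b), $E_k\otimes{\rm id}$ is an expectation of $B_k$ onto $B_{k-1}$ with quasi-basis $S_k$.

Let $Q_k=I(B_k)$. Each $Q_k$ is isomorphic to $Q$ by lemma 4.2. By theorem 2.1 these algebras form an increasing sequence, with expectations $F_k:Q_k\to Q_{k-1}$ of index $d$ and quasi-basis $S_k$.

Next we check that this sequence is the tower of $Q_0\subset Q_1$. The projection $e_k$ commutes with $B_{k-1}$, and so with $Q_{k-1}$ by lemma 2.2. For $x\in Q_k$ we get
$$e_kxe_k=\sum_{m\in S_k}e_kme_k\,F_k(m^*x)=\sum_{m\in S_k}E_k(m)F_k(m^*x)\,e_k=F_k(x)e_k.$$
Since $S_{k+1}$ is a quasi-basis, $Q_ke_kQ_k$ spans $Q_{k+1}$. Also $F_{k+1}(xe_ky)=d^{-1}xy$ for $x,y\in Q_k$, and in particular $a\mapsto ae_k$ is injective. So $Q_{k+1}$ is the basic construction for $F_k$, and $F_{k+1}$ is the dual expectation.

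It remains to compute the relative commutants. Fix $j<k$. The algebra $Z_{jk}$ is contained in $B_j'\cap B_k$. The map $\Pi$ of (\ref{proj}) for $M_j\subset M_k$ preserves $C_k$, by (a) and (b), and the corresponding map for $B_j\subset B_k$ is $\Pi\otimes{\rm id}$. The complement of $Z_{jk}$ in $B_k$ is the range of ${\rm id}-\Pi\otimes{\rm id}$. It is therefore the closed span of the elements
$$y\otimes c,\qquad y\in C_k\cap Y_{jk},\quad c\in\mathcal{O}_2.$$
This bimodule is negligible, as we see by approximating with finite sums and using the projections $r\otimes1$ from (c). Theorem 3.1 now gives
$$Q_j'\cap Q_k=Z_{jk}=M_j'\cap M_k.$$
The inclusions and Jones projections on the two sides are the same, and each $F_k$ restricts to $E_k$. So we may take $P\subset Q$ to be $Q_0\subset Q_1$.
\end{pf}

\begin{thm}
The set of indices of irreducible finite index subfactors of $Q$ is
$$\{4\cos^2(\pi/n):n\ge3\}\cup[4,\infty).$$
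Each value is attained by a subfactor isomorphic to $Q$.
\end{thm}
\begin{pf}
Let $P\subset Q$ have index $d$. The Jones projections of its tower are nonzero projections in a $C^*$-algebra. They satisfy $e_ke_{k\pm1}e_k=d^{-1}e_k$, and $e_je_k=e_ke_j$ for $|j-k|\ge2$. By Wenzl's theorem \cite{Wen}, an infinite sequence of nonzero projections with these relations exists only when $d\in\mathcal{J}$.

Conversely, each $d\in\mathcal{J}$ is the index of an irreducible inclusion of $II_1$ factors, by \cite{Jon} for $d\le4$ and by \cite{PopM} for $d>4$. Theorem 4.1 gives a subfactor $P\subset Q$ of index $d$, with $P\cong Q$ and $P'\cap Q=\mathbb{C}$.
\end{pf}

\section{Examples}

\subsection{Introduction}

Theorem 4.1 places no condition of amenability or extremality on the initial subfactor. We describe two cases, and then indicate where the argument fails for $R$.

\subsection{Temperley-Lieb subfactors}

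For $d>4$, the subfactors of \cite{PopM} have higher relative commutants generated by the Jones projections. So $Q$ has a subfactor with principal graph $A_\infty$ at every such index. When $4<d<\|E_{10}\|^2$, for instance at $d=4.01$, this is an irreducible inclusion of injective monotone complete factors whose index is not the squared norm of any graph.

\subsection{Subfactor planar algebras}

Every standard $\lambda$-lattice, or equivalently every subfactor planar algebra, is the standard invariant of an extremal $II_1$ subfactor \cite{PopA}. By theorem 4.1, all of them occur in the single factor $Q$. The same holds for the standard invariants of non-extremal subfactors, such as Jones' subfactors of $R$ with index above $4$.

\subsection{The hyperfinite $II_1$ factor}

The factor $R$ is also an injective extension of the CAR algebra, so ucp maps into $R$ can be extended as in section 2. But $R$ is not rigid over the CAR algebra. If it were, it would be isomorphic to $Q$, whose unit is infinite.

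Rigidity gives the two identities of lemma 2.1, and essentiality controls the relative commutant in lemma 3.1. We have no substitute for either property in $R$. Whether $R$ has an irreducible subfactor of index strictly between $4$ and $\|E_{10}\|^2$ remains open.

\begin{thebibliography}{99}

\bibitem{Ber} S. K. Berberian, \textit{Baer $*$-rings}, Springer, 1972.

\bibitem{BN} D. Bisch, R. Nicoara, Nonisomorphic hyperfinite subfactors with the same Jones index and $A_\infty$ principal graphs, arXiv:2612.45099.

\bibitem{FP} M. Frank, V. I. Paulsen, Injective envelopes of $C^*$-algebras as operator modules, Pacific J. Math. 212 (2003).

\bibitem{Gli} J. Glimm, Type I $C^*$-algebras, Ann. of Math. 73 (1961).

\bibitem{HamC} M. Hamana, Injective envelopes of $C^*$-algebras, J. Math. Soc. Japan 31 (1979).

\bibitem{HamO} M. Hamana, Injective envelopes of operator systems, Publ. Res. Inst. Math. Sci. 15 (1979).

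\bibitem{HamR} M. Hamana, Regular embeddings of $C^*$-algebras in monotone complete $C^*$-algebras, J. Math. Soc. Japan 33 (1981).

\bibitem{HY} L. Hataishi, M. Yamashita, Injectivity for algebras and categories with quantum symmetry, arXiv:2205.06663.

\bibitem{HM} R. Hern\'andez Palomares, M. Mukohara, Properly outer actions of tensor categories on $C^*$-algebras, arXiv:2511.09991.

\bibitem{Jon} V. F. R. Jones, Index for subfactors, Invent. Math. 72 (1983).

\bibitem{KP} E. Kirchberg, N. C. Phillips, Embedding of exact $C^*$-algebras in the Cuntz algebra $\mathcal{O}_2$, J. Reine Angew. Math. 525 (2000).

\bibitem{Kit} K. Kitamura, Actions of tensor categories on Kirchberg algebras, arXiv:2405.18429.

\bibitem{KM} B. K. Kwa\'sniewski, R. Meyer, Aperiodicity: the almost extension property and uniqueness of pseudo-expectations, Int. Math. Res. Not. (2022).

\bibitem{PopM} S. Popa, Markov traces on universal Jones algebras and subfactors of finite index, Invent. Math. 111 (1993).

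\bibitem{PopC} S. Popa, Classification of amenable subfactors of type II, Acta Math. 172 (1994).

\bibitem{PopA} S. Popa, An axiomatization of the lattice of higher relative commutants of a subfactor, Invent. Math. 120 (1995).

\bibitem{PopW} S. Popa, $W^*$-representations of subfactors and restrictions on the Jones index, Enseign. Math. 69 (2023).

\bibitem{SW} K. Sait\^o, J. D. M. Wright, \textit{Monotone complete $C^*$-algebras and generic dynamics}, Springer, 2015.

\bibitem{SWW} D. Sullivan, B. Weiss, J. D. M. Wright, Generic dynamics and monotone complete $C^*$-algebras, Trans. Amer. Math. Soc. 295 (1986).

\bibitem{WW} J. Wan, J. Wu, A half-line of indices of irreducible subfactors of the hyperfinite $II_1$ factor, arXiv:2612.20589.

\bibitem{Wat} Y. Watatani, Index for $C^*$-subalgebras, Mem. Amer. Math. Soc. 83 (1990), no. 424.

\bibitem{Wen} H. Wenzl, On sequences of projections, C. R. Math. Rep. Acad. Sci. Canada 9 (1987).

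\end{thebib
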